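\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\Re}{\operatorname{Re}}

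\begin{document}

\title[Quantum dimensions for irrational vertex algebras]{On quantum dimensions of modules for irrational vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine quantum dimensions, defined as limits of quotients of characters, without using character formulas or modular invariance. Consider a rigid category of $C_1$-cofinite modules for a simple, self-contragredient, strongly finitely generated vertex operator algebra of CFT type. If it has finitely many irreducible objects up to simple currents, then every object has a quantum dimension, equal to the growth rate of the lengths of its fusion powers. Hence quantum dimensions give a representation of the fusion ring. This applies in particular to quasi-lisse algebras whose irreducible ordinary modules are $C_1$-cofinite. With no restriction on the number of irreducible objects, we prove that the growth rate is a lower bound, and that the irreducible modules of quantum dimension one are exactly the simple currents. The main tool is an analogue of Pl\"unnecke's inequality for fusion products.
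\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $V$ be a vertex operator algebra, and let $\ch[M](\tau):=\operatorname{tr}_M e^{2\pi i\tau(L(0)-\frac{c}{24})}$ be the character of a $V$-module $M$. The size of $M$ relative to $V$ is measured by its \emph{quantum dimension}
\[
\qdim(M):=\lim_{t\to0^+}\frac{\ch[M](it)}{\ch[V](it)}.
\]
The two basic questions are whether this limit exists and whether it is multiplicative under the fusion product $\bt$.

\subsection{Rational vertex algebras}
For integrable modules of affine Lie algebras, the limit can be read off from the transformation laws of Kac and Peterson \cite{KP}. Dong, Jiao, and Xu \cite{DJX} answered both questions for strongly rational vertex operator algebras whose irreducible modules, other than $V$, have positive conformal weights. The quantum dimension is then the Frobenius--Perron dimension. It is enough to assume that only one irreducible module has minimal conformal weight (see \cite[Section 3]{GJ}). These results rest on modular invariance and the Verlinde formula.

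\subsection{Irrational vertex algebras}
For irrational vertex algebras this method is not available. Characters of quasi-lisse algebras still have modular properties \cite{AEL,AK}, but their modular transforms need not be combinations of characters of ordinary modules. In other examples the characters involve false theta functions. Quantum dimensions have therefore been computed case by case from explicit formulas, notably for the singlet algebras \cite{CM,CMW}.

Bringmann, Mahlburg, and Milas \cite{BMM} carried out such a computation for $L_{\mathfrak{sl}_\ell}(-\Lambda_0)$, $\ell\ge3$. They found that all ordinary irreducible modules have quantum dimension one, which matches the fact that these modules are simple currents \cite{AP}. They also predicted that, whenever the irreducible modules of $V$ are $C_1$-cofinite, there is an expansion
\begin{equation}\label{expect}
\frac{\ch[M](it)}{\ch[V](it)}\sim a_0+a_1t+\cdots\qquad(t\to0^+).
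\end{equation}
We know of no published result that gives even the existence of $a_0$ for a general class of irrational vertex algebras.

\subsection{Main results}
Throughout, $V$ is a simple, self-contragredient, strongly finitely generated vertex operator algebra of CFT type. A \emph{module} is a grading-restricted generalized module, and $M'$ is the contragredient of $M$. Let $C_1(M)$ be the span of the vectors $v_{-1}u$ with $u\in M$ and $v\in V$ of positive weight. The module $M$ is \emph{$C_1$-cofinite} if
\[
r(M):=\dim M/C_1(M)<\infty .
\]
By Huang \cite{H2}, the $C_1$-cofinite modules form a vertex tensor category.

We fix a full subcategory $\cC$ of this category that contains $V$ and is closed under finite direct sums, subquotients, contragredients, and fusion products. We assume that each $M\in\cC$ has finite length $\len(M)$ and is rigid, with dual $M'$. McRae \cite{M} proved that the category of all $C_1$-cofinite modules has these properties as soon as it is closed under contragredients. We do not assume semisimplicity, $C_2$-cofiniteness, or any positivity of conformal weights.

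A \emph{simple current} is an object $J$ with $J\bt J'\cong V$. Following \cite{CEO}, the \emph{growth dimension} of $M\in\cC$ is
\[
\gd(M):=\lim_{s\to\infty}\len\big(M^{\bt s}\big)^{\frac1s}.
\]
It depends only on the Grothendieck ring $K(\cC)$. If $\cC$ has finitely many irreducible objects, then it is the Frobenius--Perron dimension.

\begin{theorem}\label{main}
Assume that $\cC$ has finitely many irreducible objects up to fusion with simple currents. Then $\qdim(M)$ exists for every $M\in\cC$, and
\[
\qdim(M)=\gd(M).
\]
These numbers are algebraic integers, and $\qdim(M\bt N)=\qdim(M)\qdim(N)$.
\end{theorem}

The hypothesis holds for the ordinary modules of $L_{\mathfrak{sl}_\ell}(-\Lambda_0)$ \cite{AP,CY} and for the atypical modules of the singlet algebras \cite{CMY}. Thus Theorem \ref{main} gives a common explanation for the quantum dimensions found in these examples. It also covers algebras whose characters are unknown.

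\begin{corollary}\label{cor:ql}
Assume that $V$ is quasi-lisse or, more generally, has finitely many irreducible ordinary modules. If these modules are $C_1$-cofinite, then the quantum dimension of every $V$-module exists and equals its Frobenius--Perron dimension.
\end{corollary}

The next two theorems place no restriction on the number of irreducible objects of $\cC$.

\begin{theorem}\label{T:bounds}
For every irreducible $X\in\cC$ we have
\[
\gd(X)\le\liminf_{t\to0^+}\left|\frac{\ch[X](it)}{\ch[V](it)}\right|\le\limsup_{t\to0^+}\left|\frac{\ch[X](it)}{\ch[V](it)}\right|\le r(X).
\]
If $X$ is not a simple current, then the lower limit is at least $\sqrt2$.
\end{theorem}

\begin{theorem}\label{T:currents}
Every simple current in $\cC$, of finite or infinite order, has quantum dimension one.
\end{theorem}

Our method is modeled on additive combinatorics. Pl\"unnecke's inequality states that finite nonempty subsets $A,B$ of an abelian group with $|A+B|\le\chi|B|$ satisfy $|sA|\le\chi^s|B|$ (see \cite[Chapter 6]{TV}). In Theorem \ref{T:Pl} we prove an analogue in which sums become fusion products and cardinalities become characters. The idea is as follows. If $M\bt N$ is not much larger than $N$, then a generating field of $M$ has a pole of small order on most vectors of $N$. The analytic structure of four-point functions turns this into an upper bound for every further fusion with $M$. Polynomial losses are removed by the tensor power trick, as in Ruzsa's work on sumsets.

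Our results concern only the constant $a_0$ in \eqref{expect}. We do not obtain the higher terms. For categories not covered by Theorem \ref{main}, it remains open whether the limit always exists and equals $\gd(X)$.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects facts about fusion products, including the upper bound in Theorem \ref{T:bounds}. In Section \ref{sec:cover} we derive a covering inequality from four-point functions. It is iterated in Section \ref{sec:bounds} to prove Theorem \ref{T:bounds}. Section \ref{sec:currents} deals with simple currents. Theorem \ref{main} and Corollary \ref{cor:ql} are deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Gradings and generating functions}
From now on $0<q<1$. All graded spaces $W=\bigoplus_{k\in\Z}W_k$ have finite-dimensional components, which vanish for $k\ll0$. Tensor products $\otimes$ are taken over $\C$ and are graded by total degree. We put $\overline W:=\prod_kW_k$, and we write $\pi_k$ for the projection of $\overline W$ onto $W_{\le k}:=\bigoplus_{j\le k}W_j$. For any subspace $S\subseteq\overline W$, define
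\[
Z(S):=(1-q)\sum_{k\in\Z}\dim\pi_k(S)\,q^k .
\]
This is monotone in $S$. For a graded subspace $S\subseteq W$ it equals $\sum_k\dim(S_k)q^k$.

For $M\in\cC$, let $M_k$ be the sum of the generalized $L(0)$-eigenspaces whose eigenvalues $h$ satisfy $\lfloor\Re h\rfloor=k$. Let $\Lambda_M$ act on $M_k$ as $L(0)-k$. This is a module endomorphism, natural in $M$. We write $Z_M=Z_M(q):=Z(M)$. This function is additive in short exact sequences, and $Z_{M'}=Z_M$. If $X$ is irreducible of lowest weight $h$, then
\begin{equation}\label{chZ}
\frac{\ch[X](it)}{\ch[V](it)}=q^{h-\lfloor\Re h\rfloor}\,\frac{Z_X(q)}{Z_V(q)}\qquad\left(q=e^{-2\pi t}\right).
\end{equation}
It therefore suffices to study $Z_M/Z_V$ as $q\to1^-$.

If $V$ has $g$ strong generators, then $Z_V(q)\le\prod_{k\ge1}(1-q^k)^{-g}$. Hence
\begin{equation}\label{growth}
\log Z_V\left(e^{-t}\right)=O\left(t^{-1}\right)\qquad(t\to0^+).
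\end{equation}

\subsection{Fusion products}
Since $\cC$ is rigid and $V$ is simple, the product $\bt$ is exact, and the product of two nonzero objects is nonzero \cite[Chapter 4]{EGNO}. Thus $\len(M\bt N)\ge\len(M)\len(N)$. By Fekete's lemma, the limit defining $\gd(M)$ exists in $[0,\infty]$ and is a supremum. Clearly $\gd(M')=\gd(M)$.

We write $\Y$ for each of the canonical intertwining operators of type $\binom{M\bt N}{M\ N}$, and we abbreviate
\[
u\cdot p:=\Y(u,1)p\in\overline{M\bt N}\qquad(u\in M,\ p\in N).
\]
For subspaces $\cA\subseteq M$ and $U\subseteq N$, the span of these vectors with $u\in\cA$ and $p\in U$ is denoted by $\cA\cdot U$. The homogeneous components of the vectors $u\cdot p$ span $M\bt N$. The Jacobi identity gives, for $v\in V$ and $m\in\Z$,
\begin{align}
v_m(u\cdot p)&=u\cdot v_mp+\sum_{i\ge0}\binom mi(v_iu)\cdot p,\label{comm}\\
(v_{-1}u)\cdot p&=\sum_{i\ge0}v_{-1-i}(u\cdot p)+\sum_{i\ge0}u\cdot v_ip.\label{iter}
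\end{align}

For $a\in M$, define a linear map $a(w):N\to(M\bt N)((w))$ by
\[
a(w)p:=\sum_{k}(a\cdot p)_k\,w^{k-j}\qquad(p\in N_j).
\]
If $L(0)a=ha$, then the $L(0)$-conjugation formula reads
\begin{equation}\label{Gamma}
\Y(a,w)=w^{\Gamma_N}a(w),\qquad\Gamma_N:=\Lambda_{M\bt N}-1\bt\Lambda_N-h\in\End(M\bt N).
\end{equation}

\begin{lemma}\label{L:dense}
If $a$ generates $M$, then $\pi_k(a\cdot N)=(M\bt N)_{\le k}$ for all $k$. If a subspace $U$ generates $N$, then $\pi_k(M\cdot U)=(M\bt N)_{\le k}$ for all $k$.
\end{lemma}

\begin{proof}
Let $y\in(M\bt N)'$. For $v\in V$, the series $\langle y,u\cdot Y(v,z)p\rangle$ and $\langle y,(Y(v,z-1)u)\cdot p\rangle$ are expansions of the same rational function. So $\{u:\langle y,u\cdot N\rangle=0\}$ and $\{p:\langle y,M\cdot p\rangle=0\}$ are submodules. Hence, if $y$ vanishes on $a\cdot N$ or on $M\cdot U$, then it vanishes on $M\cdot N$. By \eqref{comm}, the space of all $y$ vanishing on $M\cdot N$ is stable under $L(0)$. It is therefore graded, and so it is zero.
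\end{proof}

We need the associativity and commutativity of intertwining operators, together with their analytic continuation, in the following form. The maps $\alpha$ and $\beta$ are built from the associativity and braiding isomorphisms.

\begin{theorem}[\cite{H1,H2,HLZ}]\label{T:Huang}
Let $M,Q,N\in\cC$ and $P:=(M\bt Q)\bt N$. There are isomorphisms $\alpha:M\bt(Q\bt N)\to P$ and $\beta:Q\bt(M\bt N)\to P$ with the following property. For $a\in M$, $b\in Q$, and $p\in N$, the series
\[
\beta\,\Y(b,1)\Y(a,w)p,\qquad\Y(\Y(a,w-1)b,1)p,\qquad\alpha\,\Y(a,w)\Y(b,1)p
\]
converge absolutely in each degree for $0<|w|<1$, $0<|w-1|<1$, and $|w|>1$, respectively. With principal logarithms, they are restrictions of a single $\overline P$-valued holomorphic function $F$ on the upper half-plane. This function continues analytically along every path in $\C\setminus\{0,1\}$.
\end{theorem}

\subsection{Nahm's inequality}
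The following bound goes back to Nahm \cite{N} and to Gaberdiel and Kausch \cite{GK}. We include a proof, which uses Li's increasing filtration \cite{L2}. For $M\in\cC$, fix a graded complement $M^\circ$ of $C_1(M)$. For $M\neq0$, let $k(M)$ be the smallest degree that occurs in $M$.

\begin{proposition}\label{P:Nahm}
Let $M,N\in\cC$ be nonzero, and put $k_0:=k(M\bt N)$.
\begin{enumerate}
\item There is a constant $C$ such that $Z_{M\bt N}\le r(M)\,q^{-C}Z_N$ for all $q$.
\item If $N$ is irreducible, then $\pi_{k_0}(M^\circ\cdot N_{k(N)})\ne0$.
\end{enumerate}
\end{proposition}

In particular, the case $N=V$ shows that $Z_M(q)$ converges.

\begin{proof}
(1) The module $N$ is spanned by monomials $p=v^1_{-m_1}\cdots v^j_{-m_j}p_0$, where $m_i\ge1$, the $v^i\in V$ are homogeneous of positive weight, and $p_0\in N^\circ$ is homogeneous. Put $|p|:=\deg p_0+\sum_i\wt v^i$, and let $G_e$ be the span of the monomials with $|p|\le e$. Then $N_e\subseteq G_e$, and $v_mG_e\subseteq G_{e+\wt v}$ for $m<0$. The commutator formula and induction on $j$ give $v_mG_e\subseteq G_{e+\wt v-1}$ for $m\ge0$.

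Set $T_e:=\sum_iM_i\cdot G_{e-i}$. By \eqref{comm} we have, for $m<0$,
\begin{equation}\label{cong}
v_m(u\cdot p)\equiv u\cdot v_mp\pmod{T_{\deg u+|p|+\wt v-1}},\qquad v_mT_e\subseteq T_{e+\wt v}.
\end{equation}
Choose $C$ so that $N^\circ\subseteq N_{\le k_0+C}$. We claim that
\begin{equation}\label{claim}
\pi_k(T_e)\subseteq\pi_k(M^\circ\cdot N_{\le k+C})+\pi_k(T_{e-1}).
\end{equation}
Consider $u\cdot p$ with $\deg u+|p|\le e$. If $u=v_{-1}u'$ with $\wt v>0$, then \eqref{iter} and \eqref{cong} show that $\pi_k(u\cdot p)$ is congruent modulo $\pi_k(T_{e-1})$ to a finite sum of vectors $\pi_k(u'\cdot v_{-1-i}p)$. By induction on $\deg u$ we may thus assume that $u\in M^\circ$. If $\deg p\le k+C$, there is nothing more to prove. Otherwise, \eqref{cong} gives $u\cdot p\equiv v^1_{-m_1}\cdots v^j_{-m_j}(u\cdot p_0)$ modulo $T_{e-1}$, and the right-hand side is killed by $\pi_k$. This proves \eqref{claim}.

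Now $T_e=0$ for $e\ll0$, and $\bigcup_e\pi_k(T_e)=(M\bt N)_{\le k}$ by Lemma \ref{L:dense}. Therefore $\dim(M\bt N)_{\le k}\le r(M)\dim N_{\le k+C}$ for all $k$, which gives (1).

(2) By Lemma \ref{L:dense}, we have $\pi_{k_0}(M\cdot N_{k(N)})\ne0$. Let $p\in N_{k(N)}$, and apply $\pi_{k_0}$ to \eqref{iter} with $\wt v>0$. The first sum vanishes. In the second sum, either $v_ip\in N_{k(N)}$, or $v_i$ raises degrees. In the latter case, \eqref{comm} gives $\pi_{k_0}(u\cdot v_ip)=-\sum_{j\geq 0}\binom ij\pi_{k_0}((v_ju)\cdot p)$. Since $u$ and the $v_ju$ have smaller degree than $v_{-1}u$, induction yields $\pi_{k_0}(M\cdot N_{k(N)})=\pi_{k_0}(M^\circ\cdot N_{k(N)})$.
\end{proof}

\section{A covering inequality}\label{sec:cover}

We call $(M,a)$ a \emph{basic pair} in the following two cases:
\begin{itemize}
\item $M\in\cC$ is irreducible, and $a$ is a nonzero vector of lowest weight;
\item $M=X\oplus X'$ with $X\in\cC$ irreducible and $X\not\cong X'$, and $a$ is the sum of nonzero lowest weight vectors of $X$ and $X'$.
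\end{itemize}
In both cases $a$ generates $M$ and is a primary vector of some weight $h$.

\subsection{Leading terms of operator products}

\begin{lemma}\label{L:lead}
Let $(M,a)$ be a basic pair, let $Q\in\cC$, and let $\cA\subseteq M\bt Q$ be a finite-dimensional subspace. There are $l\in\N_0$ and a linear map $\lambda:\cA\to Q$ such that
\[
a(w)\lambda(u)=w^{-l}\big(u+O(w)\big)\qquad(u\in\cA).
\]
\end{lemma}

\begin{proof}
If $M\cong V$, then $a(w)$ is a constant isomorphism and we take $l=0$. So assume that $M\not\cong V$. Then $L(-1)a$ also generates $M$, because an irreducible module with a nonzero vector killed by $L(-1)$ is isomorphic to $V$ \cite{L1}.

We may assume that $\cA=(M\bt Q)_{\le k}$. By Lemma \ref{L:dense}, there is an $i_0$ such that the two maps $Q_{\le i_0}\to\cA$ given by
\[
\Theta_0(b):=\pi_k(a\cdot b),\qquad\Theta_1(b):=\pi_k((L(-1)a)\cdot b)
\]
are onto. Let $j$ be large and let $b\in Q_i$ with $i\le i_0$. Then $\pi_kL(i-j)=0$ on $\overline{M\bt Q}$, so \eqref{comm} gives
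\[
\pi_k\big(a\cdot L(i-j)b\big)=(j-i-1)h\,\Theta_0(b)-\Theta_1(b).
\]
The right-hand side defines a linear map $Q_{\le i_0}\to\cA$. If $h=0$, this map is $-\Theta_1$. If $h\ne0$, it is $jh\Theta_0$ plus a map independent of $j$. In either case it is onto for all large $j$. Since $L(i-j)b\in Q_j$, we obtain $\pi_k(a\cdot Q_j)=\cA$ for all large $j$.

Now fix a large $l$ and a homogeneous basis of $\cA$. For a basis vector $u$ of degree $i$, choose $\lambda(u)\in Q_{i+l}$ with $\pi_k(a\cdot\lambda(u))=u$.
\end{proof}

\subsection{Removing the monodromy}
We next turn four-point functions into Laurent polynomials. It is essential that the multiplier used for this does not depend on the vector $p$.

\begin{proposition}\label{P:Laurent}
Let $(M,a)$, $Q$, $\cA$, and $\lambda$ be as in Lemma \ref{L:lead}. Let $N\in\cC$ and $P:=(M\bt Q)\bt N$. There are $\gamma\in\N_0$ and series
\[
\phi_0\in\Hom\big(Q\bt(M\bt N),P\big)[[w]],\qquad\phi_\infty\in w^\gamma\Hom\big(M\bt(Q\bt N),P\big)[[w^{-1}]]
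\]
with the following property. For $u\in\cA$ and $p\in N$, the expressions
\begin{equation}\label{two}
\phi_0(w)\big(\lambda(u)\cdot a(w)p\big)\qquad\text{and}\qquad\phi_\infty(w)\,a(w)\big(\lambda(u)\cdot p\big)
\end{equation}
are, in each degree, the same Laurent polynomial in $w$, and their value at $w=1$ is $u\cdot p$.

If $M$ and $Q$ are simple currents, then the same $\gamma$ can be used for all irreducible $N$.
\end{proposition}

\begin{proof}
For $b\in Q$ and $p\in N$, let $F$ be the function in Theorem \ref{T:Huang}. The algebra $E:=\End(P)$ is finite-dimensional. It contains
\[
A_0:=\beta(1\bt\Gamma_N)\beta^{-1},\qquad A_1:=\Gamma_Q\bt1,\qquad A_\infty:=\alpha\,\Gamma_{Q\bt N}\,\alpha^{-1}.
\]
By \eqref{Gamma}, the expansions of $F$ at $0$, $1$, and $\infty$ are
\begin{equation}\label{three}
w^{A_0}\beta\big(b\cdot a(w)p\big),\qquad(w-1)^{A_1}\big((a(w-1)b)\cdot p\big),\qquad w^{A_\infty}\alpha\,a(w)(b\cdot p).
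\end{equation}
In each degree, the factor that follows the complex power is meromorphic at the point in question.

Counterclockwise continuation around $0$ or $1$ thus multiplies $F$ by $e^{2\pi iA_0}$ or $e^{2\pi iA_1}$. These two loops generate the fundamental group of $\C\setminus\{0,1\}$. Hence continuation along any loop $\sigma$ multiplies $F$ by an element $\rho(\sigma)\in E^\times$ that is independent of $b$ and $p$. This element is unique, because the components of the functions $F$ span $P$ by Lemma \ref{L:dense}. In particular, $\rho(\sigma)=e^{2\pi iA_\infty}$ if $\sigma$ is a large counterclockwise circle.

Consider the holomorphic vector bundle on $\C\setminus\{0,1\}$ whose sections are the multivalued $E$-valued functions $\Psi$ that change to $\Psi\rho(\sigma)^{-1}$ along $\sigma$. For a section $\Psi$, the functions
\[
\psi_0:=\Psi\,w^{A_0},\qquad\psi_1:=\Psi\,(w-1)^{A_1},\qquad\psi_\infty:=\Psi\,w^{A_\infty}
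\]
are single-valued near $0$, $1$, and $\infty$, respectively. We use them as local trivializations to extend the bundle to $\mathbb P^1$. Every vector bundle on $\mathbb P^1$ becomes globally generated after twisting by a large multiple of the point $\infty$. So there is a section $\Psi$ such that $\psi_0$ and $\psi_1$ are holomorphic, $\psi_1(1)=1$, and $\psi_\infty$ has a pole of order at most $m$, for some $m\in\N_0$.

Now take $b=\lambda(u)$ and put $G:=(w-1)^l\Psi F$. This function is single-valued. By \eqref{three} and Lemma \ref{L:lead}, it is holomorphic at $1$ with $G(1)=u\cdot p$. Each of its components is meromorphic at $0$ and $\infty$, and is therefore a Laurent polynomial. The expansions of $G$ at $0$ and $\infty$ are the expressions \eqref{two}, with
\[
\phi_0:=(w-1)^l\psi_0\beta,\qquad\phi_\infty:=(w-1)^l\psi_\infty\alpha,\qquad\gamma:=l+m.
\]

Finally, suppose that $M$ and $Q$ are simple currents and $N$ is irreducible. Then all modules involved are irreducible, so $A_0$, $A_1$, and $A_\infty$ are scalars. By \eqref{Gamma}, their real parts differ from $-\Re h$ by less than $1$. We can take $\Psi=w^{-A_0}(w-1)^{-A_1}$, for which the order of the pole is $A_\infty-A_0-A_1<3+\Re h$. Since $l$ does not depend on $N$, the last assertion follows.
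\end{proof}

\subsection{The inequality}
We apply Proposition \ref{P:Laurent} to $n$ sets of data at once. For $1\le\nu\le n$, let $(M_\nu,a_\nu)$ be a basic pair and let $N_\nu\in\cC$. We use bold letters for tensor products, so that $\mathbf N:=N_1\otimes\cdots\otimes N_n$ and $\mathbf a:=a_1\otimes\cdots\otimes a_n$. The product $u\cdot p$ is extended factor by factor. We put $\mathbf a(w):=a_1(w)\otimes\cdots\otimes a_n(w)$, with the same variable $w$ in every factor.

\begin{proposition}\label{P:cover}
Fix $q$. Let $U\subseteq\mathbf N$ be a graded subspace, and let $\kappa>0$ satisfy $Z(\mathbf a\cdot U)\le\kappa Z(U)$. There is a graded subspace $K\subseteq U$ with $Z(K)\ge\frac12Z(U)$ such that, for all choices of $Q_\nu,\cA_\nu,\lambda_\nu,\gamma_\nu$ as in Proposition \ref{P:Laurent},
\[
Z\Big(\Big(\bigotimes_\nu\cA_\nu\Big)\cdot K\Big)\le\frac{2\kappa}{1-q}\,q^{-(\gamma_1+\dots+\gamma_n)}\,Z\Big(\Big(\bigotimes_\nu\lambda_\nu(\cA_\nu)\Big)\cdot K\Big).
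\]
\end{proposition}

\begin{proof}
Define $x\in\Z$ by $q^{x+1}\le\frac{1-q}{2\kappa}<q^x$. Let $K$ consist of those $p\in U$ for which $\mathbf a(w)p$ contains no power of $w$ below $w^{-x}$. Then $K$ is graded, and $K_j$ is the kernel of the map $p\mapsto\pi_{j-x-1}(\mathbf a\cdot p)$ on $U_j$. Hence
\[
Z(U)-Z(K)\le\sum_j\dim\pi_{j-x-1}(\mathbf a\cdot U)\,q^j=\frac{q^{x+1}}{1-q}Z(\mathbf a\cdot U)\le\frac12Z(U).
\]

Put $\gamma:=\gamma_1+\dots+\gamma_n$. Take finitely many $u_i\in\bigotimes_\nu\cA_\nu$ and $p_i\in K$, and set
\[
\xi:=\sum_iu_i\cdot p_i,\qquad\eta:=\sum_i\boldsymbol\lambda(u_i)\cdot p_i.
\]
We claim that
\begin{equation}\label{implies}
\pi_{k+x+\gamma}(\eta)=0\quad\Longrightarrow\quad\pi_k(\xi)=0.
\end{equation}
Tensoring the $n$ identities of Proposition \ref{P:Laurent} gives
\[
G(w):=\boldsymbol\phi_0(w)\sum_i\boldsymbol\lambda(u_i)\cdot\mathbf a(w)p_i=\boldsymbol\phi_\infty(w)\,\mathbf a(w)\eta .
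\]
Here $\pi_kG(w)$ is a Laurent polynomial, and $G(1)=\xi$. Since $p_i\in K$, the first expression shows that all exponents of $w$ are at least $-x$. On the other hand, suppose that $\eta$ has components only in degrees larger than $k+x+\gamma$. Then all exponents in $\pi_k(\mathbf a(w)\eta)$ are less than $-x-\gamma$. By the second expression, all exponents in $\pi_kG(w)$ are less than $-x$. Thus $\pi_kG=0$, and \eqref{implies} follows on setting $w=1$.

By \eqref{implies}, we have
\[
\dim\pi_k\Big(\Big(\bigotimes_\nu\cA_\nu\Big)\cdot K\Big)\le\dim\pi_{k+x+\gamma}\Big(\Big(\bigotimes_\nu\lambda_\nu(\cA_\nu)\Big)\cdot K\Big).
\]
Multiply by $(1-q)q^k$, sum over $k$, and use $q^{-x}<\frac{2\kappa}{1-q}$.
\end{proof}

For each irreducible $X\in\cC$, fix a nonzero lowest weight vector $a_X$. Let $u_X\in X\bt X'$ be the image of the vacuum under the coevaluation map. Applying Lemma \ref{L:lead} with $Q=X'$ and $\cA=\C u_X$, we obtain a vector $b_X:=\lambda(u_X)\in X'$. For $N\in\cC$, let $\gamma(X,N)$ be the corresponding constant in Proposition \ref{P:Laurent}.

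\begin{corollary}\label{C:dual}
Let $X_1,\dots,X_n\in\cC$ be irreducible, and put $\mathbf a:=\bigotimes_\nu a_{X_\nu}$ and $\mathbf b:=\bigotimes_\nu b_{X_\nu}$. For $N\in\cC$ and every graded subspace $U\subseteq N^{\otimes n}$, we have
\[
Z(U)^2\le\frac{4}{1-q}\,q^{-\sum_\nu\gamma(X_\nu,N)}\,Z(\mathbf a\cdot U)\,Z(\mathbf b\cdot U).
\]
\end{corollary}

\begin{proof}
We may assume that $U\ne0$. The coevaluation map is injective because $V$ is simple. By exactness, $p\mapsto u_X\cdot p$ is an injective module map $N\to(X\bt X')\bt N$. So, for $\cA_\nu=\C u_{X_\nu}$, the left-hand side in Proposition \ref{P:cover} equals $Z(K)$, which is at least $\frac12Z(U)$. Now let $\kappa$ decrease to $Z(\mathbf a\cdot U)/Z(U)$.
\end{proof}

\section{Proof of Theorem \ref{T:bounds}}\label{sec:bounds}

\subsection{A Pl\"unnecke inequality for fusion products}

\begin{theorem}\label{T:Pl}
Let $(M,a)$ be a basic pair with $M\cong M'$, let $N\in\cC$ be nonzero, and let $s\in\N$. There is a constant $C$ such that, for all $0<q<1$,
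\[
\len\big(M^{\bt s}\big)\le q^{-C}\left(\frac{Z_{M\bt N}(q)}{Z_N(q)}\right)^s.
\]
\end{theorem}

\begin{proof}
Define $M^{\bt0}:=V$ and $M^{\bt j}:=M\bt M^{\bt(j-1)}$. Choose a composition series
\[
0=R_0\subset R_1\subset\dots\subset R_L=M^{\bt s},\qquad X_i:=R_i/R_{i-1}.
\]
Since $M^{\bt s}$ is self-dual, there is a permutation $i\mapsto i'$ of $\{1,\dots,L\}$ with $X_{i'}\cong X_i'$. Choose finite-dimensional subspaces $\cB_i\subseteq X_i$ such that $a_{X_i}\in\cB_i$ and $b_{X_i}\in\cB_{i'}$ for all $i$. Let $\cA_s\subseteq M^{\bt s}$ be a finite-dimensional subspace that contains a lift of each $\cB_i$ to $R_i$. For $j=s,\dots,1$, Lemma \ref{L:lead} provides a map $\lambda_j:\cA_j\to M^{\bt(j-1)}$, and we put $\cA_{j-1}:=\lambda_j(\cA_j)$. The constants $C_1$ and $C_2$ below depend only on these choices and on $N$.

Fix $q$ and $n\in\N$, and write $\chi:=Z_{M\bt N}/Z_N$. We apply Proposition \ref{P:cover} to $\mathbf a=a^{\otimes n}$, $U=N^{\otimes n}$, and $\kappa=\chi^n$. The subspace $K$ does not depend on the $Q_\nu$, so we can use the inequality $s$ times with the same $K$. Since $\cA_0\subseteq V$, we have $Z(\cA_0^{\otimes n}\cdot K)\le Z_N^n$. Therefore
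\begin{equation}\label{upper}
Z\big(\cA_s^{\otimes n}\cdot K\big)\le\left(\frac{2\chi^n}{1-q}\right)^sq^{-C_1n}Z_N^n.
\end{equation}

We now bound the left-hand side from below. For $\mathbf i\in\{1,\dots,L\}^n$, put $\cB_{\mathbf i}:=\bigotimes_\nu\cB_{i_\nu}$ and $\mathbf i':=(i_1',\dots,i_n')$. Order the tuples lexicographically. The graded subspaces $\sum_{\mathbf j\le\mathbf i}\bigotimes_\nu(R_{j_\nu}\bt N)$ filter $(M^{\bt s}\bt N)^{\otimes n}$. By exactness, the quotient at step $\mathbf i$ is $\bigotimes_\nu(X_{i_\nu}\bt N)$. For the induced filtration of $\pi_k(\cA_s^{\otimes n}\cdot K)$, the quotient at step $\mathbf i$ contains $\pi_k(\cB_{\mathbf i}\cdot K)$. Using the inequality of arithmetic and geometric means and then Corollary \ref{C:dual}, we obtain
\begin{align*}
Z\big(\cA_s^{\otimes n}\cdot K\big)&\ge\sum_{\mathbf i}Z(\cB_{\mathbf i}\cdot K)\ge\sum_{\mathbf i}\sqrt{Z(\cB_{\mathbf i}\cdot K)\,Z(\cB_{\mathbf i'}\cdot K)}\\
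&\ge L^n\,\frac{\sqrt{1-q}}{2}\,q^{C_2n}Z(K)\ge L^n\,\frac{\sqrt{1-q}}{4}\,q^{C_2n}Z_N^n.
\end{align*}
Compare this with \eqref{upper}, take $n$-th roots, and let $n\to\infty$ with $q$ fixed. The result is $L\le q^{-C_1-C_2}\chi^s$.
\end{proof}

\begin{corollary}\label{C:lower}
For irreducible $X\in\cC$ and nonzero $N\in\cC$, we have
\[
\liminf_{q\to1^-}\frac{Z_{X\bt N}+Z_{X'\bt N}}{2Z_N}\ge\gd(X\bt X')^{\frac12}\ge\gd(X).
\]
\end{corollary}

\begin{proof}
In Theorem \ref{T:Pl}, let $q\to1^-$ and then $s\to\infty$. This gives $\liminf Z_{M\bt N}/Z_N\ge\gd(M)$. If $X\cong X'$, take $M=X$. Otherwise take $M=X\oplus X'$, and note that
\[
\len\big(M^{\bt2s}\big)\ge\binom{2s}{s}\len\big((X\bt X')^{\bt s}\big),
\]
so that $\gd(M)\ge2\gd(X\bt X')^{1/2}$. The second inequality follows from $\len((X\bt X')^{\bt s})\ge\len(X^{\bt s})^2$.
\end{proof}

\subsection{End of the proof}
By \eqref{chZ}, it suffices to consider $Z_X/Z_V$. The upper bound is Proposition \ref{P:Nahm} (1) with $N=V$. Since $Z_{X'}=Z_X$, the lower bound is Corollary \ref{C:lower} with $N=V$. If $X$ is not a simple current, then $V$ is a proper submodule of $X\bt X'$. Hence $\gd(X\bt X')\ge\len(X\bt X')\ge2$, and the same corollary gives the bound $\sqrt2$. \qed

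\section{Simple currents}\label{sec:currents}

For a simple current $J$ and $s\in\Z$, we write $J^s$ for its $s$-th fusion power, where $J^{-1}:=J'$. We show that $Z_{J^s}$ is almost log-convex in $s$. If $Z_J$ were noticeably larger than $Z_V$, this would make $Z_{J^s}$ too large for $s$ of order $\frac1{1-q}$.

\subsection{Two convexity properties}

\begin{lemma}\label{L:convex}
For each simple current $J$ there is a constant $\gamma\ge0$ such that
\begin{align}
Z_N^2&\le q^{-\gamma}Z_{J\bt N}\,Z_{J'\bt N}&&\text{for all irreducible $N$ and all $q$},\label{logconvex}\\
2k(J^{s+1})&\le k(J^s)+k(J^{s+2})+\gamma&&\text{for all $s\in\Z$}.\label{kconvex}
\end{align}
In particular, there is a constant $C$ with $k(J^s)\ge-Cs^2$ for all $s\in\N$.
\end{lemma}

\begin{proof}
For \eqref{logconvex}, apply Corollary \ref{C:dual} with $X_1=\dots=X_n=J$ and $U=N^{\otimes n}$, take $n$-th roots, and let $n\to\infty$. The constant is independent of $N$ by the last part of Proposition \ref{P:Laurent}.

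For \eqref{kconvex}, use Proposition \ref{P:Laurent} with $M=Q=J$, $\cA=(J\bt J)^\circ$, and $N=J^s$. Again $\gamma$ is independent of $s$. By Proposition \ref{P:Nahm} (2), there are $u\in\cA$ and $p\in N_{k(N)}$ such that $u\cdot p$ has a nonzero component of degree $k(J^{s+2})$. In this degree, the Laurent polynomial \eqref{two} is nonzero. By the first expression in \eqref{two}, its exponents are at least $k(J^{s+1})-k(J^s)$. By the second, they are at most $\gamma+k(J^{s+2})-k(J^{s+1})$.
\end{proof}

\subsection{A doubling inequality}

\begin{lemma}\label{L:double}
We have $Z_V(q^2)^2\le Z_V(q)$. For every simple current $X$, we have
\[
Z_X\left(q^2\right)^2\le q^{k(X\bt X)-4}\,Z_V(q).
\]
\end{lemma}

\begin{proof}
Let $h$ and $h_2$ be the lowest weights of $X$ and $X\bt X$, and put $\delta:=\Re(4h-h_2)$. A vector $x$ of weight $h+m$ in $X$ or $X'$ is said to have level $m_x:=m$. We identify $X\bt V$ with $X$, so that $x\cdot\mathbf 1=e^{L(-1)}x$, and we identify $X'\bt X$ with $V$.

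An intertwining operator of type $\binom{V}{X'\ X}$ is unique up to a scalar. It is therefore a multiple of the adjoint of the one of type $\binom{X'}{X'\ V}$ \cite[Section 5.5]{FHL}. After rescaling, we thus have, for homogeneous $y\in X'$ and $p\in X$,
\[
(y\cdot p)_0=(-1)^{m_y}\left\langle e^{L(1)}y,e^{L(1)}p\right\rangle\mathbf 1 .
\]

For homogeneous $x,p\in X$ and $y,p'\in X'$, consider
\[
H(w):=w^{2h+m_y+m_p}(1-w)^{2h+m_x+m_y}\big\langle p',\Y(x,1)\Y(y,w)p\big\rangle .
\]
This function is holomorphic at $0$, with
\begin{equation}\label{H0}
H(0)=(-1)^{m_y}\left\langle p',e^{L(-1)}x\right\rangle\left\langle e^{L(1)}y,e^{L(1)}p\right\rangle .
\end{equation}
We use Theorem \ref{T:Huang} to describe it at $1$ and $\infty$. Near $1$ it equals
\begin{equation}\label{H1}
(-1)^{m_x+m_y}\,w^{2h+m_y+m_p}\sum_{j\ge0}(w-1)^j\big\langle p',Y((y\cdot x)_j,1)p\big\rangle,
\end{equation}
up to a constant that does not depend on the vectors. Near $\infty$ the intermediate module is $X\bt X$, so the four-point function is $O(|w|^{m_{p'}-m_y-\Re h_2})$. It follows that $H$ is a polynomial of degree at most $\delta+m_x+m_y+m_p+m_{p'}$.

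Multiplying $n$ such polynomials, we obtain the same statements for $X^{\otimes n}$, $X'^{\otimes n}$, and $V^{\otimes n}$. Here levels are total levels, $L(\pm1)$ act diagonally, and $h$ and $\delta$ are replaced by $nh$ and $n\delta$.

Let $\sum_ix_i\otimes y_i\ne0$, where all $x_i\in X^{\otimes n}$ and $y_i\in X'^{\otimes n}$ have level $m$. Choose $p'$ and $p_0$ of level $m$ with $\sum_i\langle p',x_i\rangle\langle y_i,p_0\rangle\ne0$. Up to sign, this number is the sum over $i$ of the right-hand sides of \eqref{H0}, evaluated at $p=e^{-L(1)}p_0$. Hence there is a homogeneous $p$ of level at most $m$ for which the sum of the corresponding polynomials $H$ is nonzero. This sum has degree at most $4m+n\delta$, so it cannot vanish to a higher order at $w=1$. By \eqref{H1}, we conclude that $\pi_{4m+n\delta}(\sum_iy_i\cdot x_i)\ne0$.

Let $d_{n,m}$ be the dimension of the level $m$ subspace of $X^{\otimes n}$. We have shown that
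\[
d_{n,m}^2\le\dim\big(V^{\otimes n}\big)_{\le4m+n\delta}\le q^{-4m-n\delta}Z_V(q)^n.
\]
Put $\widetilde Z(q):=q^{-k(X)}Z_X(q)$. For $0<q_1<q$, we obtain
\[
\widetilde Z\left(q_1^2\right)^n=\sum_{m\ge0}d_{n,m}q_1^{2m}\le\frac{\left(q^{-\delta}Z_V(q)\right)^{\frac n2}}{1-q_1^2q^{-2}}.
\]
Taking $n$-th roots and letting $n\to\infty$ and then $q_1\to q$ gives $\widetilde Z(q^2)^2\le q^{-\delta}Z_V(q)$. For $X=V$, this is the first claim. The second follows because $4k(X)-\delta\ge k(X\bt X)-4$.
\end{proof}

\subsection{Proof of Theorem \ref{T:currents}}
Let $f(t):=\log Z_V(e^{-t})$. We first show that
\begin{equation}\label{defect}
\Delta(t):=f\left(\tfrac t2\right)-2f(t)=o\left(t^{-1}\right)\qquad(t\to0^+).
\end{equation}
The functions $f_j(t):=2^{-j}f(2^{-j}t)$ are convex on $(0,\infty)$. They increase with $j$ by Lemma \ref{L:double}, and they are pointwise bounded by \eqref{growth}. So they converge pointwise, and by convexity the convergence is uniform on $[1,2]$. Since $2^{-j}\Delta(2^{-j}t)=2(f_{j+1}(t)-f_j(t))$, this proves \eqref{defect}.

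Let $J$ be a simple current. For fixed $t$, put $g(s):=\log Z_{J^s}(e^{-t})$ and $\mu(t):=g(1)-g(0)$. We have to show that $\mu(t)\to0$. By \eqref{logconvex},
\[
g(s+1)-2g(s)+g(s-1)\ge-\gamma t.
\]
Since $g(-1)=g(1)$, the case $s=0$ gives $\mu(t)\ge-\frac{\gamma t}2$. Summing twice, we also obtain
\[
g(s)\ge f(t)+s\mu(t)-\tfrac12\gamma ts^2\qquad(s\in\N).
\]
On the other hand, Lemma \ref{L:double} and the lower bound for $k(J^{2s})$ in Lemma \ref{L:convex} give $2g(s)\le f(\frac t2)+Cts^2$, with $C$ independent of $s$ and $t$. Together these imply
\[
\mu(t)\le\frac{\Delta(t)}{2s}+\frac{C+\gamma}{2}\,ts.
\]
Let $\varepsilon>0$ and take $s=\lceil\varepsilon/t\rceil$. By \eqref{defect}, we get $\limsup_{t\to0^+}\mu(t)\le\frac12(C+\gamma)\varepsilon$. Hence $\mu(t)\to0$, and \eqref{chZ} gives $\qdim(J)=1$. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{cor:ql}}\label{sec:main}

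\subsection{Proof of Theorem \ref{main}}
Let $R$ be the quotient of the commutative ring $K(\cC)$ by the ideal generated by the elements $[J]-1$, where $J$ runs through the simple currents. It has a $\Z$-basis $[N_1],\dots,[N_m]$ given by representatives of the irreducible objects up to simple currents, and we take $N_1=V$. The structure constants are nonnegative.

The module $N_i$ is a composition factor of $(N_i\bt N_j')\bt N_j$. Hence multiplication by $\sum_i[N_i]$ has a matrix with strictly positive entries. Let $\varrho=\sum_j\varrho_j[N_j]$, with $\varrho_j>0$, be its Perron--Frobenius eigenvector. The corresponding eigenspace is one-dimensional and $R$ is commutative, so
\begin{equation}\label{PF}
[M]\varrho=d(M)\varrho\qquad(M\in\cC)
\end{equation}
for a ring homomorphism $d$. Its values are eigenvalues of integer matrices, and they are positive on nonzero modules. We have
\[
\len(M)\min_jd(N_j)\le d(M)\le\len(M)\max_jd(N_j).
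\]
Applying this to fusion powers shows that $d=\gd$. By \eqref{chZ} and additivity, it remains to prove that $Z_X/Z_V\to d(X)$ for irreducible $X$.

Fix an ultrafilter on $(0,1)$ that converges to $1$, and let $\theta(M)$ be the limit of $Z_M/Z_V$ along it. By Theorem \ref{T:bounds}, the function $\theta$ is finite, additive, and positive on nonzero modules. It suffices to show that $\theta=d$ for every such ultrafilter.

Let $J$ be a simple current and let $N$ be irreducible. By \eqref{logconvex}, the function $s\mapsto\log\theta(J^s\bt N)$ is convex on $\Z$. By Proposition \ref{P:Nahm} (1) and Theorem \ref{T:currents},
\[
\theta(J^s\bt N)\le r(N)\,\theta(J^s)=r(N).
\]
A convex function on $\Z$ that is bounded above is constant. Therefore $\theta$ descends to a linear functional on $R$.

Now let $X$ be irreducible. By Corollary \ref{C:lower},
\begin{equation}\label{sub}
\theta(X\bt N_j)+\theta(X'\bt N_j)\ge2d(X)\,\theta(N_j)\qquad(1\le j\le m).
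\end{equation}
Multiply by $\varrho_j$ and sum over $j$. By \eqref{PF} and $d(X')=d(X)$, both sides become $2d(X)\theta(\varrho)$. So equality holds in \eqref{sub} for every $j$. For $j=1$ this reads $\theta(X)+\theta(X')=2d(X)$. Since $Z_{X'}=Z_X$, we conclude that $\theta(X)=d(X)$. \qed

\subsection{Proof of Corollary \ref{cor:ql}}
A quasi-lisse vertex operator algebra has finitely many irreducible ordinary modules \cite{AK}, so it suffices to treat the second case. Let $h_1,\dots,h_m$ be the lowest weights of the irreducible modules. Every nonzero module has an irreducible subquotient, and hence a nonzero generalized weight space of some weight $h_i$. So the length of a module is at most the sum of the dimensions of these $m$ weight spaces.

Since $C_1$-cofiniteness is preserved by extensions, all modules are $C_1$-cofinite. In particular, the category of $C_1$-cofinite modules is closed under contragredients. By \cite{M}, we may take it for $\cC$, and Theorem \ref{main} applies. \qed

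\begin{remarks}\ \\
(1) Strong finite generation was used only for the convergence of $Z_V$ and for \eqref{growth}. The estimate \eqref{growth} is needed only for simple currents of infinite order, since a periodic convex function is constant. Thus Theorem \ref{T:bounds}, and Theorem \ref{main} for finitely many irreducible objects, hold whenever $\ch[V]$ converges on the upper half-plane.\\
(2) To compute the quantum dimension of a single module $M$, one may replace $\cC$ by the subcategory that $M$ generates. The finiteness hypothesis of Theorem \ref{main} is needed only for this subcategory.\\
(3) The inequality \eqref{sub} holds for all irreducible $X$ and $N$ in any $\cC$, with $\gd$ in place of $d$. Finiteness is used only to turn it into an equality. We expect that $\qdim=\gd$ holds in general. By Theorem \ref{T:bounds}, this is true for every irreducible $X$ with $\gd(X)=r(X)$.
\end{remarks}

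\begin{thebibliography}{EGNO}

\bibitem[AP]{AP} D. Adamovi\'c and O. Per\v se, \emph{Fusion rules and complete reducibility of certain modules for affine Lie algebras}, J. Algebra Appl. \textbf{13} (2014).

\bibitem[AEL]{AEL} T. Arakawa, J. van Ekeren, and H. Li, \emph{Modular invariance of characters of quasi-lisse vertex algebras}, arXiv:2605.29921.

\bibitem[AK]{AK} T. Arakawa and K. Kawasetsu, \emph{Quasi-lisse vertex algebras and modular linear differential equations}, in: Lie groups, geometry, and representation theory, Progr. Math. \textbf{326}, Birkh\"auser, 2018.

\bibitem[BMM]{BMM} K. Bringmann, K. Mahlburg, and A. Milas, \emph{On characters of $L_{\mathfrak{sl}_n}(-\Lambda_0)$-modules}, arXiv:1803.08029.

\bibitem[CEO]{CEO} K. Coulembier, P. Etingof, and V. Ostrik, \emph{On Frobenius exact symmetric tensor categories}, Ann. of Math. \textbf{197} (2023).

\bibitem[CMY]{CMY} T. Creutzig, R. McRae, and J. Yang, \emph{On ribbon categories for singlet vertex algebras}, Comm. Math. Phys. \textbf{387} (2021).

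\bibitem[CM]{CM} T. Creutzig and A. Milas, \emph{False theta functions and the Verlinde formula}, Adv. Math. \textbf{262} (2014).

\bibitem[CMW]{CMW} T. Creutzig, A. Milas, and S. Wood, \emph{On regularised quantum dimensions of the singlet vertex operator algebra and false theta functions}, arXiv:1411.3282.

\bibitem[CY]{CY} T. Creutzig and J. Yang, \emph{Tensor categories of affine Lie algebras beyond admissible levels}, arXiv:2002.05686.

\bibitem[DJX]{DJX} C. Dong, X. Jiao, and F. Xu, \emph{Quantum dimensions and quantum Galois theory}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang, and J. Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. \textbf{104} (1993).

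\bibitem[GK]{GK} M. Gaberdiel and H. Kausch, \emph{Indecomposable fusion products}, Nuclear Phys. B \textbf{477} (1996).

\bibitem[GJ]{GJ} Y. Gu and W. Jiang, \emph{Fusion traces, twisted Verlinde formula and holomorphic extensions for vertex operator algebras}, arXiv:2612.36349.

\bibitem[H1]{H1} Y.-Z. Huang, \emph{Differential equations and intertwining operators}, Commun. Contemp. Math. \textbf{7} (2005).

\bibitem[H2]{H2} Y.-Z. Huang, \emph{$C_1$-cofiniteness and vertex tensor categories}, arXiv:2509.20737.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky, and L. Zhang, \emph{Logarithmic tensor category theory}, Parts I--VIII; see in particular Part VII, arXiv:1110.1929.

\bibitem[KP]{KP} V. Kac and D. Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. \textbf{53} (1984).

\bibitem[L1]{L1} H. Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra \textbf{96} (1994).

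\bibitem[L2]{L2} H. Li, \emph{Vertex algebras and vertex Poisson algebras}, Commun. Contemp. Math. \textbf{6} (2004).

\bibitem[M]{M} R. McRae, \emph{Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras}, arXiv:2611.17732.

\bibitem[N]{N} W. Nahm, \emph{Quasi-rational fusion products}, Internat. J. Modern Phys. B \textbf{8} (1994).

\bibitem[TV]{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge Stud. Adv. Math. \textbf{105}, Cambridge Univ. Press, 2006.

\end{thebibliography}

\end{document}
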